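\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\ord}{ord}
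\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\BarC}{Bar}
\title{Integral Homology of All Cyclic Alexander Quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We compute the integral quandle and rack homology of every finite cyclic
Alexander quandle in all degrees, assuming neither regularity nor
connectedness. More generally, we determine the $p$-primary homology of a
finite Alexander quandle $(A,T)$ whenever the Sylow $p$-subgroup of $(1-T)A$
is cyclic. The computation rests on a linear model of the quandle complex
over a ring of Gaussian divided powers. For dihedral quandles of even order
it gives closed formulas, which settle the annihilation conjecture of
Niebrzydowski and Przytycki in a corrected form.
\end{abstract}
\maketitle

\section*{Introduction}

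An automorphism $T$ of a finite abelian group $A$ defines the Alexander quandle $X=(A,T)$, with $x*y=Tx+(1-T)y$.
Its orbits are the cosets of $(1-T)A$, and we write $q$ for their number.
The quandle homology group $H_n^Q(X;\Z)$ of \cite{CJKLS} has rank $q(q-1)^{n-1}$ \cite{LN,Mochizuki}, so the problem is to find its torsion.

The quandle is \emph{cyclic} if $A=\Z/N$, in which case $T$ is multiplication by a unit $\omega$.
For prime $N$ the homology was found by Nosaka \cite{Nosaka2013}, proving a conjecture of Niebrzydowski and Przytycki \cite{NP1}.
Recently Nosaka \cite[Theorem~A and Corollary~6.9]{Nosaka2026} treated all cyclic quandles satisfying
\[
 \gcd(N,1-\omega)=1\qquad\text{and}\qquad\gcd(N,\ord_N\omega)=1,
\]
that is, the connected regular ones.
His loop space computation requires a connected quandle and a prime not dividing the order of a point stabilizer.
Outside that setting, the computations known to us concern low degrees: Cl\'ement \cite{Clement} determined $H_2^Q$ for all cyclic quandles, and machine results appear in \cite{LN,NP2}.

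We remove both hypotheses.
Write $C_m$ for a cyclic group of order $m$.
For a prime $p$ and a finitely generated abelian group $H$, let $\nu_e(H)$ count the summands $C_{p^f}$ with $f\ge e$ in a primary decomposition of $H$.

\begin{maintheorem}[Cyclic orbits]\label{A}
Let $X=(A,T)$ be a finite Alexander quandle with $q$ orbits, and let $p$ be a prime.
Suppose that the Sylow $p$-subgroup of $(1-T)A$ is cyclic of order $p^s$, with $T$ acting on it as multiplication by $\omega\in\Z$.
Put $p^v=\gcd(p^s,\omega-1)$. For $1\le e\le s$, put
\[
 d_e=\ord_{p^e}\omega,\qquad
 \Sigma_e=\{k\ge1:\ p^e\mid(\omega^k-1)(\omega^{k+1}-1)\}.
\]
Define rational functions
\[
 \Delta_e=
 \begin{dcases}
 \frac{1-t^{2d_e}}{1+t^{2d_e-1}}\Bigl(1-t-(1+t)\sum_{k\in\Sigma_e}t^{2k}\Bigr),&1\le e\le s,\\
 (1-t)\prod_{\max(v,s-v)<j\le s}\frac{1-t^{2d_j-2}}{1+t^{2d_j-1}},&e=s+1,\\
 1-t,&e\ge s+2.
 \end{dcases}
\]
Then, for every $e\ge1$,
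\[
 \sum_{n\ge1}\nu_e\bigl(H_n^Q(X;\Z)\bigr)t^n
 =\frac{qt}{1+t}\left(\frac1{\Delta_e-(q-2)t}-\frac1{1-(q-1)t}\right).
\]
\end{maintheorem}

If $A$ is cyclic, the hypothesis holds at every prime, including $2$.
Theorem~\ref{A} therefore determines $H_n^Q(\Z/N,\omega)$ for all $N$, $\omega$ and $n$.
It also determines rack homology and the exact exponent of the torsion (Corollary~\ref{cor:rack}).
Two special cases have particularly short answers.

\begin{maintheorem}[Connected cyclic quandles]\label{B}
Let $X=(\Z/N,\omega)$ with $\gcd(N,1-\omega)=1$, and let $n\ge2$.
Then $N$ annihilates $H_n^Q(X;\Z)$, and for every prime power $p^e>1$ dividing $N$,
\[
 \nu_e\bigl(H_n^Q(X;\Z)\bigr)=b_n(\ord_{p^e}\omega),\qquad\text{where}\quad
 \sum_nb_n(d)t^n=\frac{t^{2d-1}(1+t)}{1-t^{2d-2}-t^{2d-1}-t^{2d}}.
\]
\end{maintheorem}

The numbers $b_n(d)$ and the annihilation by $N$ are due to Nosaka \cite{Nosaka2013}.
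In the regular case $\ord_{p^e}\omega$ does not depend on $e$, and we recover \cite[Corollary~6.9]{Nosaka2026}.
In general, summands of several different $p$-power orders occur in the same degree.

\begin{maintheorem}[Dihedral quandles of even order]\label{C}
Let $R_{2k}=(\Z/2k,-1)$, and for $n\ge1$ put
$\lambda_n=\lfloor2^n/3\rfloor$, $\lambda'_n=\lfloor2^n/5\rfloor$ and $\lambda''_n=\lfloor(n-1)/2\rfloor$.
Then $H_n^Q(R_{2k};\Z)\cong(\Z\oplus G_n)^2$, where
\[
 G_n=
 \begin{cases}
 C_k^{\lambda'_n},&k\text{ odd},\\
 C_2^{\lambda_n-\lambda'_n}\oplus C_k^{\lambda'_n},&k\equiv2\pmod4,\\
 C_2^{\lambda_n-\lambda'_n}\oplus C_k^{\lambda'_n-\lambda''_n}\oplus C_{2k}^{\lambda''_n},&4\mid k.
 \end{cases}
\]
For $n\ge3$, the torsion subgroups of $H_n^Q(R_{2k};\Z)$ and $H_n^R(R_{2k};\Z)$ have exponent exactly $k$ if $4\nmid k$, and exactly $2k$ if $4\mid k$.
\end{maintheorem}

Niebrzydowski and Przytycki \cite[Conjecture~14]{NP2} predicted that $k$ annihilates this torsion unless $k=2^j$ with $j>1$, and that the least annihilator is $2k$ in the exceptional cases.
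The case of odd $k$ is announced in \cite{PY}, and a partial proof of the conjecture is given in \cite{Yang}.
Theorem~\ref{C} proves the conjecture when $4\nmid k$ or $k$ is a power of $2$, and shows that it fails for every other $k$: the exceptional condition must be $4\mid k$.
The recent general bound of Saki and Faghihi \cite{SF} is for connected quandles and does not cover $R_{2k}$.

The proof is algebraic.
We regard the quandle complex as a differential graded algebra of twisted differential forms.
This is a chain-level counterpart of Clauwens' monoid \cite{Clauwens} and of its delooping in \cite{Nosaka2026}, which suggested the approach.
The main step replaces a free model of this algebra, whose differential is highly nonlinear, by a bar complex with its bar differential multiplied by $p^s$.
Torsion of order at most $p^s$ can then be read off.
The summands of order $p^{s+1}$ come from a Tor computation over a complete intersection; they are reminiscent of the higher torsion of Cohen, Moore and Neisendorfer \cite{CMN}.
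Our results are additive, and they do not treat noncyclic Sylow subgroups, such as that of the tetrahedral quandle in \cite[Theorem~B]{Nosaka2026}.

Section~\ref{sec:chain} reduces Theorem~\ref{A} to a single algebra $\cA$.
Section~\ref{sec:free} constructs a free model of $\cA$, and Section~\ref{sec:linear} linearizes it.
Theorem~\ref{A} is proved in Section~\ref{sec:torsion}.
Section~\ref{sec:examples} deduces Theorems~\ref{B} and~\ref{C} and compares them with published computations.

\section{Alexander quandles and their chain algebras}\label{sec:chain}

Fix a prime $p$, with valuation $v_p$, and put $R=\Z_{(p)}$.
Complexes are nonnegatively graded and free over $R$ unless otherwise stated.
A \emph{dga} is an augmented differential graded $R$-algebra, $\bar K$ is the augmentation ideal of $K$, and $R\langle V\rangle$ is the tensor algebra on $V$.
We write $K\langle c\rangle$ for the result of freely adjoining a generator $c$ of degree one with a prescribed boundary.

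\subsection{Torsion series}

A complex $C$ of finite type is a direct sum of \emph{elementary complexes} $R$ and $R\xrightarrow{p^f}R$ with $f\ge0$.
For $e\ge1$, let $P_e(C)$ be the Poincar\'e series of the sum of the summands $R$ and the summands with $f\ge e$.
For a chain complex,
\begin{equation}\label{eq:Pe}
 P_e(C)=\sum_n\rank H_n(C)\,t^n+(1+t)\sum_n\nu_e(H_n(C))\,t^n.
\end{equation}
This is the bookkeeping of \cite[Corollary~5.8]{Nosaka2026}.
Inspection of elementary complexes shows that $P_e$ is additive for direct sums, multiplicative for tensor products, and unchanged on passing to the dual cochain complex.
It is also the Poincar\'e series of $p^{e-1}H_*(C/p^eC)$, so it depends only on $C/p^eC$.

The rack complex has $C_n^R=R[X^n]$ for $n\ge0$, with boundary $\sum_i(-1)^i(d_i^0-d_i^1)$.
Here $d_i^0$ deletes the $i$th entry, and $d_i^1$ first applies the right translation by that entry to all preceding entries.
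The quandle complex $C^Q$ is the quotient of $C^R_{>0}$ by the span $C^D$ of the tuples with two equal adjacent entries.
We have $C^R_{>0}\cong C^Q\oplus C^D$ \cite[Theorem~2.1]{LN}, and $C^D$ is isomorphic to $C^R\otimes C^Q$ shifted up by one \cite[Theorem~7.1]{PP}; see \cite[Proposition~5.5]{Nosaka2026} for these degree conventions.
Hence
\begin{equation}\label{eq:rack}
 P_e(C^R)=\frac{1+P_e(C^Q)}{1-tP_e(C^Q)},
\end{equation}
and either series determines the other.

\subsection{Difference coordinates}

Let $K=R[A]$, with basis $[y]$ for $y\in A$.
Using difference coordinates as in \cite{Mochizuki}, identify $C^R_{m+1}$ with $K^{\otimes(m+1)}$ by
\[
 (x_m,\ldots,x_1,x_0)\longmapsto[x_0]\otimes[x_1-x_0]\otimes\cdots\otimes[x_m-x_{m-1}].
\]
The rack boundary becomes $(-1)^m\partial$, where
\begin{equation}\label{eq:diff}
 \partial(k_0\otimes\cdots\otimes k_m)
 =\sum_{j=0}^{m-1}(-1)^jk_0\otimes\cdots\otimes k_j\cdot
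 \bigl(Tk_{j+1}\otimes\cdots\otimes Tk_m-k_{j+1}\otimes\cdots\otimes k_m\bigr)
\end{equation}
and the dot multiplies $k_j$ into the next factor.
The degenerate tuples correspond to tensors with $k_j=1$ for some $j\ge1$.

\begin{lemma}\label{lem:pprime}
Let $A_0\subset A$ consist of the elements of order prime to $p$, and put $B=(1-T)A_0$.
Then $(A,T)$ and $(A/B,T)$ have the same series $P_e(C^Q)$.
\end{lemma}

\begin{proof}
The idempotent $\varepsilon=|B|^{-1}\sum_{b\in B}[b]$ is fixed by $T$.
It splits $K$ into $K_1=\varepsilon K\cong R[A/B]$ and $K_2=(1-\varepsilon)K$.
On the subcomplex $U=\bigoplus_mK_2\otimes K^{\otimes m}$, put
\[
 H(k_0\otimes\cdots\otimes k_m)=\frac1{|A_0|}\sum_{x\in A_0}
 (1-\varepsilon)[x]\otimes[-x]k_0\otimes k_1\otimes\cdots\otimes k_m.
\]
The terms of $\partial H$ with $j\ge1$ cancel $H\partial$.
The term with $j=0$ is $-\mathrm{id}$, because the average of $[(1-T)x]$ is $\varepsilon$.
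Thus $U$ is contractible.

The kernel of the surjection between the two rack complexes is $\bigoplus_{i\ge0}K_1^{\otimes i}\otimes U$.
Since $K_1K_2=0$, it is filtered by $i$, with quotients $K_1^{\otimes i}\otimes U$ carrying the differential of $U$ up to sign.
The kernel is therefore acyclic, and \eqref{eq:rack} applies.
\end{proof}

Passing to $A/B$ preserves $q$ and replaces $(1-T)A$ by its Sylow $p$-subgroup.
In Theorem~\ref{A} we may thus assume that $(1-T)A$ is cyclic of order $p^s$.

\subsection{Twisted differential forms}

Let $T$ be an endomorphism of a dga $K$.
Define $\cQ(K,T)$ by adjoining to $K$ symbols $Dk$ of degree $|k|+1$, linear in $k\in K$, subject to
\begin{equation}\label{eq:Leibniz}
 D(kl)=Dk\,l+(-1)^{|k|}Tk\,Dl,\qquad \partial Dk=Tk-k-D\partial k.
\end{equation}
Direct substitution shows that $\partial$ respects the first relation and that $\partial^2=0$.
The underlying algebra is that of twisted differential forms (compare \cite{KS}), and the differential is that of the Baues--Lemaire cylinder \cite{BL} with its ends identified by $T$.

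\begin{lemma}\label{lem:forms}
\begin{enumerate}
\item The products $k_0Dk_1\cdots Dk_m$ identify $\cQ(K,T)$ with $\bigoplus_mK\otimes(K/R)^{\otimes m}$ as a module.
If $K=R\langle V\rangle$ as an algebra, then $\cQ(K,T)=R\langle V\oplus DV\rangle$.
\item A $T$-equivariant quasi-isomorphism of dgas induces a quasi-isomorphism on $\cQ$.
\item For $X=(A,T)$, we have $C^Q_{*+1}\cong\cQ(R[A],T)$ up to the signs of the differentials.
\end{enumerate}
\end{lemma}

\begin{proof}
The Leibniz rule defines a right $K$-action on the free left module $K\otimes D(K/R)$, and $\cQ(K,T)$ is the tensor algebra over $K$ of this bimodule.
A twisted derivation of a free algebra is freely determined on generators.
This proves (1).
For (2), filter by $m$ and use the K\"unneth theorem.
For (3), induction on $i$ gives, in the notation of \eqref{eq:diff},
\[
 k_0Dk_1\cdots Dk_{i-1}\,k
 =\sum_{j=0}^{i-1}(-1)^{i-1-j}k_0\otimes\cdots\otimes k_j\cdot
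 (Tk_{j+1}\otimes\cdots\otimes Tk_{i-1}\otimes k).
\]
Take $k=Tk_i-k_i$, multiply on the right by $(-1)^{i-1}Dk_{i+1}\cdots Dk_m$, and sum over $i$.
For each $j$ the sum telescopes to the $j$th term of \eqref{eq:diff}.
\end{proof}

\subsection{Passage to an orbit}

Put $\ell=p^s$, let $\sigma$ generate $C_\ell$, and let $T\sigma=\sigma^\omega$.
The algebra to be computed is
\[
 \cA=\cQ(R[C_\ell],T)\langle c\rangle,\qquad \partial c=\sigma-1.
\]

\begin{proposition}\label{prop:orbit}
Under the hypotheses of Theorem~\ref{A},
\[
 P_e(C^Q)=\frac{qt}{P_e(\cA)^{-1}-(q-2)t}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pprime}, we may assume that $A'=(1-T)A$ is $C_\ell$.
Grade $\cQ=\cQ(R[A],T)$ by $A/A'$, placing $[y]$ and $D[y]$ in the class of $y$.
Multiplication by group elements identifies each of the $q$ components with the neutral component $\cQ^0$.
Hence $P_e(C^Q)=qtP_e(\cQ^0)$.

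The elements $\xi_x=D[x]\,[-x]\in\cQ^0$ satisfy
\[
 \partial\xi_x=[(T-1)x]-1,\qquad \xi_{y+x}=\xi_y+[Ty]\,\xi_x\,[-y].
\]
By the second identity, group elements can be moved to the right of the $\xi_x$.
Thus $\cQ^0$ is generated by $R[A']$ and the $\xi_x$.
Choose representatives $x_1,\ldots,x_{q-1}$ of the nonzero cosets of $A'$.
The same identity, with $y\in A'$, shows that
\[
 \cQ(R[A'],T)\langle c_1,\ldots,c_{q-1}\rangle\longrightarrow\cQ^0,\qquad c_i\longmapsto\xi_{x_i},
\]
is surjective, where $\partial c_i=[(T-1)x_i]-1$.
Both sides are free over $R$ with Poincar\'e series $\ell/(1-(q\ell-1)t)$, so the map is an isomorphism.

Now adjoin $c$ with $\partial c=\sigma-1$ to both sides.
In $\cQ^0$ the element $\sigma-1$ is already some $\partial\xi_x$, so this amounts to freely adjoining the cycle $c-\xi_x$.
On the left we obtain $\cA\langle c_1,\ldots,c_{q-1}\rangle$.
Each $\partial c_i=\sigma^{j}-1$ is the boundary of $(1+\cdots+\sigma^{j-1})c$, so this is $\cA$ with $q-1$ cycles freely adjoined.
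Freely adjoining a cycle of degree one to a dga $K$ gives the complex $\bigoplus_mK^{\otimes(m+1)}[m]$, and therefore subtracts $t$ from $P_e^{-1}$.
Consequently $P_e(\cQ^0)^{-1}-t=P_e(\cA)^{-1}-(q-1)t$.
\end{proof}

It remains to prove that $P_e(\cA)=\Delta_e^{-1}$.
Both sides depend only on $\omega$ modulo $\ell$.
From now on we take $\omega\ge2$ to be an integer prime to $p$.

\section{A free model with its endomorphism}\label{sec:free}

We resolve $R[C_\ell]$ by a free dga and lift $T$ explicitly.
Generators are collected in power series in a central cycle $x$ of degree $-2$, to which $\partial$, $T$ and $D$ are applied coefficientwise.

Let $\cK$ be the free algebra on $a_k$ ($k\ge1$) and $z_k$ ($k\ge0$), of degrees $2k-1$ and $2k$.
Put $\alpha=\sum a_kx^k$ and $z=\sum z_kx^k$, and define
\begin{equation}\label{eq:K}
 \partial\alpha=x\bigl((1+z)^\ell-1\bigr)-\alpha^2,\qquad \partial z=z\alpha-\alpha z.
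\end{equation}
One checks $\partial^2=0$ by substitution.
In terms of the operator $\nabla=\partial+\alpha$ on $\cK[[x]]$, where series act by left multiplication, \eqref{eq:K} says that $\nabla^2=x((1+z)^\ell-1)$ and that $\nabla$ commutes with $z$.

\begin{lemma}\label{lem:K}
The map $\cK\to R[C_\ell]$ with $z_0\mapsto\sigma-1$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The map factors through the graded commutative quotient $K'=R[z_0]\otimes\Lambda(a_1)$, in which $\partial a_1=(1+z_0)^\ell-1$, and $K'\to R[C_\ell]$ is a quasi-isomorphism.
Filter $\cK$ and $K'$ increasingly by giving $a_k$ and $z_k$ weight $k$.
The term $x((1+z)^\ell-1)$ lowers weight.
Hence $\gr\cK$ is the cobar construction on the dual of $R[x]\otimes\Lambda(y)$, and $\gr\cK\to\gr K'$ is the standard Koszul duality quasi-isomorphism \cite{Priddy}.
\end{proof}

Put
\[
 z'=(1+z)^\omega-1,\qquad \rho=\sum_{i=0}^{\omega-1}(1+z)^{\ell i},\qquad
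 Lf=\rho\,\frac{f-f(0)}x\quad(f\in\cK[[x]]).
\]
Define an algebra endomorphism of $\cK$ by $Ta_k=(L^k\alpha)(0)$ and $Tz_k=(L^kz')(0)$.
Let $\widehat\cK$ be the degreewise completion of $\cK$ with respect to word length.
Since $\omega$ is a unit of $R$, the series $\rho$ is invertible in $\widehat\cK[[x]]$.

\begin{lemma}\label{lem:T}
The endomorphism $T$ commutes with $\partial$ and lifts $\sigma\mapsto\sigma^\omega$.
In $\widehat\cK[[x]]$,
\begin{equation}\label{eq:T}
 \alpha=\sum_kx^k\rho^{-k}\,Ta_k,\qquad z'=\sum_kx^k\rho^{-k}\,Tz_k.
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde x=x\rho^{-1}$.
Iterating $f=f(0)+\tilde x\,Lf$ gives \eqref{eq:T}.
The map $\Theta(\sum x^kf_k)=\sum\tilde x^kf_k$ is a bijection of $\widehat\cK[[x]]$.
As $\tilde x$ commutes with $\nabla$ and $z'$, we obtain from \eqref{eq:T}
\[
 \nabla\Theta=\Theta(\partial+T\alpha),\qquad z'\Theta=\Theta\,Tz,\qquad\tilde x\Theta=\Theta x.
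\]
Now $\nabla$ commutes with $z'$, and $\nabla^2=\tilde x((1+z')^\ell-1)$.
Conjugating by $\Theta$ shows that $T\alpha$ and $Tz$ satisfy \eqref{eq:K}, so $T$ is a dga map.
Finally, $Tz_0=(1+z_0)^\omega-1$.
\end{proof}

\begin{proposition}\label{prop:F}
The dga $\cF=\cQ(\cK,T)/(z_0)$ has the same homology as $\cA$.
It is free on $a_k,Da_k,z_k$ $(k\ge1)$ and $Dz_k$ $(k\ge0)$.
In particular, it is of finite type and $\cF_0=R$.
\end{proposition}

\begin{proof}
Freeness follows from Lemma~\ref{lem:forms}(1).
Put $\partial c=z_0$ and consider
\[
 \cA\longleftarrow\cQ(\cK,T)\langle c\rangle\longrightarrow\cF.
\]
The left map is a quasi-isomorphism by Lemmas~\ref{lem:K}, \ref{lem:T} and~\ref{lem:forms}(2), after filtering by the number of letters $c$.
For the right map, filter by the total degree of the letters other than $c$.
The only surviving differential is $\partial c=z_0$, and $R\langle c,z_0\rangle$ is quasi-isomorphic to $R$.
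\end{proof}

\section{Linearization over divided powers}\label{sec:linear}

We show that the nonlinear terms of $\cF$ do not affect its homology.
The reason is that they become divisible by $\ell$ once $x$ is given suitable divided powers.

\subsection{The linear model}

Put
\[
 \gamma_k=\frac{x^k}{(\omega-1)(\omega^2-1)\cdots(\omega^k-1)},\qquad
 \Gamma=\bigoplus_{k\ge0}R\gamma_k\subset\Q[x].
\]
This is a ring, since its structure constants are Gaussian binomial coefficients.
The automorphism $\psi:x\mapsto\omega x$ satisfies
\begin{equation}\label{eq:psi}
 (\psi-1)\gamma_k=(\omega^k-1)\gamma_k=x\gamma_{k-1}\qquad(k\ge1).
\end{equation}
Moreover,
\begin{equation}\label{eq:binom}
 \binom\ell kx^{k-1}\in\ell\,\Gamma\qquad(k\ge1).
\end{equation}
Indeed, the left side is $\ell\binom{\ell-1}{k-1}x^{k-1}/k$.
If $v_p(k)=f>0$, then $p^f$ divides $\omega^i-1$ for $i=p^f-p^{f-1}<k$, so $x^{k-1}/k\in\Gamma$.

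Grade $\Gamma$ cohomologically, with $x$ in degree two, and consider the commutative cochain algebras
\[
 M=\Gamma\otimes\Lambda(\epsilon),\quad |\epsilon|=1,\quad\delta\epsilon=x,\qquad
 E=\Gamma\oplus x\epsilon\,\Gamma\subset M.
\]
The bar complex $\BarC(M,E)=\bigoplus_jM\otimes\bar E[1]^{\otimes j}$ has differential $\delta_0+\delta_1$, the sum of the internal and bar differentials.
Let $\BarC_\ell(M,E)$ be the same module with differential $\delta_0+\ell\delta_1$, and let $\cB$ be its dual chain complex.

Explicitly, $\cB=W\otimes R\langle V\rangle$ is a right dg module over $R\langle V\rangle$.
Here $W$ has basis $g_k,h_k$ ($k\ge0$) in degrees $2k,2k+1$, and $V$ has basis $w_{k+1},u_k$ ($k\ge0$) in degrees $2k+1,2k+2$.
Put $g=\sum g_k\gamma_k$, and define $h,w,u$ likewise.
Then
\begin{equation}\label{eq:B}
 \begin{aligned}
 \partial g&=-xh+\ell gw,&\qquad \partial h&=\ell(xgu-hw),\\
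 \partial w&=x^2u-\ell w^2,&\partial u&=\ell(uw-wu).
 \end{aligned}
\end{equation}
These are the components of the equations $(\partial+\delta)G=\ell G\vartheta$ and $(\partial+\delta)\vartheta=-\ell\vartheta^2$ for the canonical elements $G=g+\epsilon h$ and $\vartheta=w-x\epsilon u$.

\begin{theorem}[Linear model]\label{thm:linear}
There is a quasi-isomorphism $\Phi:\cB\to\cF$.
\end{theorem}

\subsection{Construction of the comparison map}

Let $\cF\{x\}\subset(\cF\otimes\Q)[[x]]$ be the algebra of series $\sum f_k\gamma_k$ with $f_k\in\cF$.
It suffices to find a solution of \eqref{eq:B} in $\cF\{x\}$, with $w(0)=0$.
The map $\Phi$ then sends a word in the basis elements to the product of the corresponding coefficients.

In $\cF[[x]]$, both $z$ and $Tz$ are divisible by $x$.
Since $D(z^k)=\sum_{i+j=k-1}(Tz)^iDz\,z^j$, formula \eqref{eq:binom} gives
\begin{equation}\label{eq:div}
 (1+z)^\ell-1\in\ell x\,\cF\{x\},\qquad D\bigl((1+z)^\ell\bigr)\in\ell\,\cF\{x\}.
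\end{equation}
In particular, $\rho\equiv\omega$ modulo $\ell x\,\cF\{x\}$.
The map $\cK\to\cF$ kills $z_0$ and so extends to $\widehat\cK$.
Thus \eqref{eq:T} holds in $\cF[[x]]$, and it gives
\begin{equation}\label{eq:Talpha}
 \psi\alpha-T\alpha\in\ell x^2\cF\{x\}.
\end{equation}

Put $\tau=1-D\alpha$.
By \eqref{eq:Leibniz} and \eqref{eq:K}, we have $\partial\tau=\tau\alpha-(T\alpha)\tau+xD((1+z)^\ell)$.
Hence, by \eqref{eq:div} and \eqref{eq:Talpha},
\begin{equation}\label{eq:eta}
 \eta:=\partial\tau+(\psi\alpha)\tau-\tau\alpha
 =xD\bigl((1+z)^\ell\bigr)+(\psi\alpha-T\alpha)\tau\in\ell x\,\cF\{x\}.
\end{equation}
There is a unique $g\in\cF\{x\}$ with
\[
 \psi g=\tau g,\qquad g_0=1,
\]
because \eqref{eq:psi} turns this equation into the recursion $\sum g_{k+1}\gamma_k=-(D\alpha/x)\,g$.
The series $g$ is invertible.
Put $\theta=g^{-1}(\partial g+\alpha g)$, so that $\partial+\theta=g^{-1}\nabla g$ and $\theta(0)=0$.
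Then
\[
 \psi\theta=(\tau g)^{-1}\bigl(\partial\tau\,g+\tau\,\partial g+(\psi\alpha)\tau g\bigr)
 =\theta+g^{-1}\tau^{-1}\eta g.
\]
By \eqref{eq:psi} and \eqref{eq:eta}, $\theta=\ell w$ for a series $w=\sum_{k\ge1}w_k\gamma_k$ in $\cF\{x\}$, and
\begin{equation}\label{eq:w}
 \sum_{k\ge0}w_{k+1}\gamma_k=g^{-1}\tau^{-1}\frac{\eta}{\ell x}\,g.
\end{equation}
Finally, define elements of $\cF\{x\}$ by
\begin{equation}\label{eq:uh}
 u=g^{-1}\,\frac{(1+z)^\ell-1}{\ell x}\,g,\qquad h=\frac\alpha x\,g.
\end{equation}

We verify \eqref{eq:B}.
The equation for $\partial g$ is the definition of $\theta$.
Conjugating $\nabla^2=x((1+z)^\ell-1)$ by $g$ gives $\partial\theta+\theta^2=\ell x^2u$, which is the equation for $\partial w$.
Since $\nabla$ commutes with $z$, the operator $\partial+\theta$ commutes with $u$, which is the equation for $\partial u$.
Lastly,
\[
 x\,\partial h=\partial(\alpha g)=(\partial\alpha+\alpha^2)g-\alpha g\theta=\ell x^2gu-\ell xhw.
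\]
This defines the chain map $\Phi$.

\subsection{Comparison of the graded complexes}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Filter $\cF$ decreasingly by the number of letters $z_k,Dz_k$, and $\cB$ by the number of letters $w_k,u_k$.
Both filtrations are finite in each degree.
By \eqref{eq:T}, $Tz_k$ and $Ta_k-\omega^ka_k$ lie in the ideal generated by the $z_j$.
So the differentials preserve the filtrations, and by \eqref{eq:eta}--\eqref{eq:uh} so does $\Phi$.

We have $\gr^j\cB=W\otimes V^{\otimes j}$, with $\partial g=-xh$, $\partial w=x^2u$ and $\partial h=\partial u=0$.
The algebra $\gr\cF$ is the tensor algebra of the dg bimodule $\cN=\gr^1\cF$ over the dga $\cE=\gr^0\cF$.
The map $\gr\Phi$ is the product of chain maps $W\to\cE$ and $V\to\cN$, which we examine in turn.

First, $\cE=\cQ(R\langle a_1,a_2,\ldots\rangle,T)$, where $\partial\alpha=-\alpha^2$ and $Ta_k=\omega^ka_k$.
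Koszul duality and Lemma~\ref{lem:forms}(2) give a quasi-isomorphism
\[
 \cE\longrightarrow\cE'=\cQ(\Lambda(a),T),\qquad\alpha\longmapsto xa,\qquad Ta=\omega a.
\]
The algebra $\cE'$ has basis $b^k,ab^k$, where $b=Da$.
Since $\tau\mapsto1-xb$, we have $g_k\mapsto(-b)^k$ and $h_k\mapsto a(-b)^k$.
Thus $W\to\cE'$ is an isomorphism, and $W\to\cE$ is a quasi-isomorphism.

Next, $\bar\cN=R\otimes_\cE\cN$ is a free right $\cE$-module on $z_k$ ($k\ge1$) and $Dz_k$ ($k\ge0$).
The $z_k$ generate a dg submodule, in which $\partial z=z\alpha$.
In the quotient by this submodule, $\partial Dz=-Dz\,\alpha$ by \eqref{eq:Leibniz}.
Hence the submodule and the quotient both have the form
\[
 \bigoplus_{k\ge0}f_k\cE,\qquad \partial f=\pm f\alpha,\qquad f=\sum f_kx^k,
\]
with $f=z/x$ and $f=Dz$, respectively.
By \eqref{eq:uh}, the series $u$ maps to $fg$ in the submodule.
By \eqref{eq:eta} and \eqref{eq:w}, the series $\sum w_{k+1}\gamma_k$ maps to $fg$ in the quotient; here we use that $\psi\alpha-T\alpha$ has coefficients in the ideal generated by the $z_j$.

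Replacing $\cE$ by $\cE'$ in $\bigoplus f_k\cE$ does not change the homology, as one sees by filtering by $k$.
After this replacement, $\partial f_{k+1}=\pm f_ka$.
The span of all $f_{k+1}b^j$ and $f_kab^j$ is a subcomplex, and filtering it by $j$ shows that it is acyclic.
The quotient has basis $f_0b^j$ and zero differential.
The coefficient of $\gamma_j$ in $fg$ projects to $f_0(-b)^j$, so these coefficients form a basis of the homology.
Applying the five lemma to the subcomplex of $V$ spanned by the $u_k$, we conclude that $V\to\bar\cN$ is a quasi-isomorphism.

It follows that $Y\otimes V\to Y\otimes_\cE\cN$ is a quasi-isomorphism for every right dg $\cE$-module $Y$.
Indeed, $\cN=\cE\otimes\bar\cN$ as a graded left module and $\cE_0=R$.
Filtering by the degree in $V$ and $\bar\cN$ therefore gives spectral sequences whose second pages are $H(V;H(Y))\cong H(\bar\cN;H(Y))$.
Taking $Y=\gr^j\cF$ and inducting on $j$ shows that $\gr\Phi$, and hence $\Phi$, is a quasi-isomorphism.
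\end{proof}

\section{Torsion of the linear model}\label{sec:torsion}

We compute $P_e(\cB)$, first for $e\le s$ and then for $e>s$.

\begin{proposition}\label{prop:low}
For $1\le e\le s$, we have $P_e(\cB)=\Delta_e^{-1}$.
\end{proposition}

\begin{proof}
Modulo $\ell$, the complex $\cB$ agrees with $\bigoplus_jW\otimes V^{\otimes j}$, where the only nonzero differentials are
\[
 \partial g_k=-(\omega^k-1)h_{k-1},\qquad
 \partial w_{k+1}=(\omega^{k+1}-1)(\omega^k-1)u_{k-1}\qquad(k\ge1).
\]
Therefore $P_e(\cB)=P_e(W)/(1-P_e(V))$, with
\[
 P_e(W)=\frac{1+t^{2d_e-1}}{1-t^{2d_e}},\qquad
 P_e(V)=t+(1+t)\sum_{k\in\Sigma_e}t^{2k}.\qedhere
\]
\end{proof}

\subsection{Dividing the differential}

For a cochain complex $C$ of finite type, let $C^\dagger=\{c\in C:\delta c\in\ell C\}$, with differential $\delta/\ell$.
This is a rescaled form of the d\'ecalage operator of Berthelot and Ogus; see \cite[Section~6]{BMS}.
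It replaces the exponent $f$ of an elementary complex by $(f-s)_+=\max(f-s,0)$.
Hence $P_e(C^\dagger)=P_{s+e}(C)$.

The inclusion $C_1^\dagger\otimes C_2^\dagger\subset(C_1\otimes C_2)^\dagger$ is a quasi-isomorphism.
It suffices to check this for elementary complexes.
If either has exponent $f\le s$, both sides are acyclic, and otherwise the inclusion is an equality.

Define ideals $J_i=\{f\in\Gamma:\ell f\in x^i\Gamma\}$ for $i=1,2$.

\begin{lemma}\label{lem:Tor}
The cohomology of $\BarC_\ell(M,E)^\dagger$ is $\Tor^{\Gamma/J_2}(\Gamma/J_1,R)$, graded by internal degree minus homological degree.
\end{lemma}

\begin{proof}
Since $\ell\delta_1$ is divisible by $\ell$, we have
\[
 \BarC_\ell(M,E)^\dagger=\bigoplus_j\bigl(M\otimes\bar E[1]^{\otimes j}\bigr)^\dagger,
\]
with differential $\delta_0/\ell+\delta_1$.
This contains the ordinary bar complex $\BarC(M^\dagger,E^\dagger)$.
Filtering by $j$, which is bounded in each degree, shows that the inclusion is a quasi-isomorphism.
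The even parts of $M^\dagger$ and $E^\dagger$ are $\Gamma$.
The differentials are injective on the odd parts, with images $J_1$ and $J_2$.
Thus $M^\dagger\to\Gamma/J_1$ and $E^\dagger\to\Gamma/J_2$ are compatible quasi-isomorphisms of algebras, and differential Tor is invariant under these.
\end{proof}

\subsection{Two complete intersections}

Let $1=m_0<m_1<\cdots$ be the distinct values of $\ord_{p^j}\omega$ for $j\ge0$.
Put $r_i=m_i/m_{i-1}$, an integer at least two, and $v_i=v_p(\omega^{m_i}-1)$.
Write $v(k)=v_p(\omega^k-1)$.
Then $v(k)=v_i$ for the largest $i$ such that $m_i\mid k$.
For $i\ge1$, we have $\ord_{p^j}\omega=m_i$ exactly when $v_{i-1}<j\le v_i$.

Let $S=R[y_0,y_1,\ldots]$, where $y_i$ has weight $m_i$ and degree $2m_i$.
For integers $a\ge0$ and $i\ge1$, put
\[
 \pi_i(a)=p^{\max(v_i,a)-\max(v_{i-1},a)},\qquad
 f_i^a=\pi_i(a)y_i-y_{i-1}^{r_i}.
\]
The relation $f_i^a$ is monic in $y_{i-1}$ up to sign.
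Hence $S_a=S/(f_1^a,f_2^a,\ldots)$ is free over $R$ on the monomials $\prod y_i^{k_i}$ with $0\le k_i<r_{i+1}$.
There is exactly one such monomial $y^{[k]}$ of each weight $k$.
The ring $S_a$ embeds in $\Q[y_0]$, and carrying digits gives
\begin{equation}\label{eq:carry}
 y_0\,y^{[k-1]}=p^{(v(k)-\max(v_0,a))_+}\,y^{[k]}.
\end{equation}
Comparison with \eqref{eq:psi} identifies $S_0$ with $\Gamma$, by $x=p^{v_0}y_0$.

Put $s'=\max(v_0,s-v_0)$ and
\[
 \begin{aligned}
 I_1&=(f_0,f_1^s,f_2^s,\ldots),&\qquad f_0&=p^{(v_0-s)_+}y_0,\\
 I_2&=(f_*,f_1^{s'},f_2^{s'},\ldots),&f_*&=p^{(2v_0-s)_+}y_0^2.
 \end{aligned}
\]
In weights below $m_{i+1}$, only $y_0,\ldots,y_i$ occur, so all computations may be made in $R[y_0,\ldots,y_i]$.
There the displayed generators of each ideal form a regular sequence: $f_i^a,\ldots,f_1^a$ are successively monic, and their quotient is a domain.

\begin{lemma}\label{lem:ci}
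For $j=1,2$, the ideal $I_j$ is the kernel of $S\to\Gamma/J_j$.
\end{lemma}

\begin{proof}
We first show that $f_i^0\in I_j$.
Let $a=s$ if $j=1$, and $a=s'$ if $j=2$.
We may assume that $\pi_i(a)\ne\pi_i(0)$, so that $v_0\le v_{i-1}<a$.
Then $f_0=y_0$ in the first case and $f_*=y_0^2$ in the second, and $\pi_l(a)=1$ for $1\le l<i$.
It follows that $y_{i-1}^{r_i}\in I_j$, and hence $\pi_i(a)y_i\in I_j$.
As $\pi_i(a)$ divides $\pi_i(0)$, we obtain $f_i^0\in I_j$.

Thus $S/I_j$ is a graded quotient of $\Gamma$.
Since $\Gamma$ has rank one in each weight, it remains to compare lengths.
Both $S/I_j$ and $\Gamma/J_j$ are $R$ in weights below $j$.
By \eqref{eq:carry}, the length of $S/I_1$ in weight $k\ge1$ is $(v(k)-s)_+$, as for $\Gamma/J_1$.
For $k\ge2$, one of $v(k),v(k-1)$ equals $v_0$; call the other $v'\ge v_0$.
The length of $S/I_2$ in weight $k$ is then
\[
 (2v_0-s)_++(v'-s')_+=(v_0+v'-s)_+,
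\]
as for $\Gamma/J_2$.
\end{proof}

\begin{proposition}\label{prop:high}
For $e>s$, we have $P_e(\cB)=\Delta_e^{-1}$.
\end{proposition}

\begin{proof}
Put $\kappa_i=\pi_i(s')/\pi_i(s)$ for $i\ge1$.
Then $v_p(\kappa_i)$ is the number of integers $j$ with
\begin{equation}\label{eq:window}
 s'<j\le s,\qquad\ord_{p^j}\omega=m_i.
\end{equation}
(If $s'>s$, then $s'=v_0$ and both numbers are zero.)
Let $\mathfrak m=(y_0,y_1,\ldots)\subset S$.
We claim that
\begin{equation}\label{eq:congr}
 f_*\in\mathfrak mI_1,\qquad f_i^{s'}-\kappa_if_i^s\in\mathfrak mI_1.
\end{equation}
The first element is a multiple of $y_0f_0$.
The second is $(\kappa_i-1)y_{i-1}^{r_i}$.
If $\kappa_i\ne1$, then $v_{i-1}<s$, so $y_0,\ldots,y_{i-1}\in I_1$.
This proves the claim.

We use Tate's resolution \cite[Theorem~4]{Tate}.
Suppose that $I\subset\mathfrak m$ is generated by a regular sequence $F_i=\sum_lb_{il}y_l$.
Then $R$ has the free resolution
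\[
 (S/I)\otimes\Lambda(\xi_l)\otimes\Div(\zeta_i),\qquad
 \delta\xi_l=y_l,\quad\delta\zeta_i=\sum_lb_{il}\xi_l,
\]
where $\Div$ denotes an ordinary divided power algebra.
Moreover, the homology $\Tor^S(S/I,R)$ of the Koszul complex $(S/I)\otimes\Lambda(\xi_l)$ is the exterior $R$-algebra on the cycles $\sum_lb_{il}\xi_l$.

Choose such cycles $\epsilon_0,\epsilon_1,\ldots$ for the generators $f_0,f_1^s,\ldots$ of $I_1$.
Apply Tate's construction to $I_2$, and tensor with $S/I_1$.
By \eqref{eq:congr}, the coefficients for $I_2$ can be chosen so that, after tensoring,
\[
 \delta\zeta_*=0,\qquad\delta\zeta_i=\kappa_i\epsilon_i\quad(i\ge1).
\]
Filtering by the divided power degree now shows that $\Tor^{S/I_2}(S/I_1,R)$ is the cohomology of
\[
 \Lambda(\epsilon_0)\otimes\Div(\zeta_*)\otimes
 \bigotimes_{i\ge1}\bigl(\Lambda(\epsilon_i)\otimes\Div(\zeta_i)\bigr),
\]
with total degrees $|\epsilon_i|=2m_i-1$, $|\zeta_*|=2$ and $|\zeta_i|=2m_i-2$.
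Apart from its unit, the $i$th factor is a sum of complexes $R\xrightarrow{\kappa_i}R$.
Lemmas~\ref{lem:Tor} and~\ref{lem:ci} therefore give, for $f\ge1$,
\begin{equation}\label{eq:high}
 P_{s+f}(\cB)=\frac{1+t}{1-t^2}\prod_{i:\ p^f\mid\kappa_i}\frac{1+t^{2m_i-1}}{1-t^{2m_i-2}}.
\end{equation}

The orders $d_j$ for $s'<j\le s$ are pairwise distinct.
Indeed, there are at most $v_0$ such $j$, and if $v_0\ge2$, then $d_j=p^{j-v_0}$ for $j\ge v_0$.
So every $\kappa_i$ is $1$ or $p$, by \eqref{eq:window}.
Since $v=\min(v_0,s)$, the range $s'<j\le s$ is the range $\max(v,s-v)<j\le s$.
Thus \eqref{eq:high} equals $\Delta_{s+f}^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Proposition~\ref{prop:F}, Theorem~\ref{thm:linear} and Propositions~\ref{prop:low} and~\ref{prop:high} give $P_e(\cA)=\Delta_e^{-1}$ for all $e\ge1$.
By Proposition~\ref{prop:orbit},
\begin{equation}\label{eq:final}
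 P_e(C^Q)=\frac{qt}{\Delta_e-(q-2)t}.
\end{equation}
For large $e$ this is the rank series $qt/(1-(q-1)t)$.
Subtract the rank series and apply \eqref{eq:Pe}.
\end{proof}

\begin{corollary}[Rack homology and exponents]\label{cor:rack}
Under the hypotheses of Theorem~\ref{A},
\[
 \sum_{n\ge1}\nu_e\bigl(H_n^R(X;\Z)\bigr)t^n
 =\frac1{1+t}\left(\frac{\Delta_e+2t}{\Delta_e-(q-2)t-qt^2}-\frac1{1-qt}\right).
\]
In both rack and quandle homology, the $p$-torsion of all degrees together has exponent $p^{s+1}$ if $0<v<s$, and $p^s$ otherwise.
In particular, $N$ annihilates the torsion for every cyclic Alexander quandle of order $N$.
\end{corollary}

\begin{proof}
The formula follows from \eqref{eq:rack} and \eqref{eq:final}.
In either theory, an element of order $p^e$ exists exactly when $\Delta_e\ne1-t$.
For $e\le s$ this holds by the proof of Proposition~\ref{prop:low}, since $P_e(W)-1$ is nonzero and both it and $P_e(V)-t$ have nonnegative coefficients.
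For $e=s+1$ it holds exactly when the product defining $\Delta_{s+1}$ is nonempty, that is, when $0<v<s$.
Finally, if $A=\Z/N$ and $v>0$, then $p$ divides $q=\gcd(N,\omega-1)$, so $p^{s+1}\mid N$.
\end{proof}

\section{Connected quandles and dihedral quandles}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{B}]
Here $q=1$, $s=v_p(N)$ and $v=0$, so $\Delta_e=1-t$ for $e>s$.
Let $e\le s$ and $d=d_e\ge2$.
The prime $p$ does not divide both $\omega^k-1$ and $\omega^{k+1}-1$, so $\Sigma_e$ consists of the $k\equiv0,-1\pmod d$.
Hence $\sum_{k\in\Sigma_e}t^{2k}=(t^{2d-2}+t^{2d})/(1-t^{2d})$, and
\[
 \Delta_e+t=\frac{1-t^{2d-2}-t^{2d-1}-t^{2d}}{1+t^{2d-1}}.
\]
Substitution in Theorem~\ref{A} gives $\sum b_n(d)t^n$.
\end{proof}

\begin{example}
For the nonregular quandle $X=(\Z/9,2)$, the orders of $2$ modulo $3$ and $9$ are $2$ and $6$.
Thus
\[
 H_n^Q(X;\Z)\cong C_3^{\,b_n(2)-b_n(6)}\oplus C_9^{\,b_n(6)}\qquad(n\ge2).
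\]
These groups are annihilated by $3$ through degree ten, whereas $H_{11}^Q(X;\Z)\cong C_3^{12}\oplus C_9$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{C}]
Here $q=2$, $(1-T)A\cong C_k$ and $\omega=-1$, so every $\Sigma_e$ consists of all positive integers.
The series in Theorem~\ref{A} is twice $F_e=t(1+t)^{-1}(\Delta_e^{-1}-(1-t)^{-1})$.

If $p^e=2$ divides $k$, then $d_e=1$ and $\Delta_e=1-2t$, so
\[
 F_e=\frac{t^2}{(1-t^2)(1-2t)}=\sum_{n\ge1}\lambda_nt^n.
\]
If $p^e>2$ divides $k$, then $d_e=2$ and $\Delta_e=(1+t^2)(1-2t)/(1-t+t^2)$, so
\[
 F_e=\frac{t^3}{(1-t)(1+t^2)(1-2t)}=\sum_{n\ge1}\lambda'_nt^n.
\]
The condition $0<v<s$ holds only when $p=2$ and $4\mid k$.
In that case $\Delta_{s+1}=(1-t)(1-t^2)/(1+t^3)$, so
\[
 F_{s+1}=\frac{t^3}{(1-t)(1-t^2)}=\sum_{n\ge1}\lambda''_nt^n.
\]
All other $F_e$ vanish, and assembling the primary components gives $G_n$.
The statement on exponents follows from Corollary~\ref{cor:rack}, since $\lambda'_n,\lambda''_n\ge1$ for $n\ge3$ and $H_n^Q$ is a direct summand of $H_n^R$.
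\end{proof}

\begin{example}
The smallest counterexample to \cite[Conjecture~14]{NP2} has $k=12$:
\[
 H_3^Q(R_{24};\Z)\cong\Z^2\oplus C_2^2\oplus C_{24}^2.
\]
Torsion of order larger than an orbit also occurs at odd primes.
For $X=(\Z/27,4)$ we have $q=3$, $s=2$, $v=1$, $d_1=1$ and $d_2=3$.
The first elements of order $27$ appear in
\[
 H_5^Q(X;\Z)\cong\Z^{48}\oplus C_3^{108}\oplus C_9^{39}\oplus C_{27}^3.
\]
\end{example}

\begin{remark}[Comparison with machine computations]
Theorem~\ref{A} reproduces every entry of \cite[Table~1]{LN} for which $(1-T)A$ is cyclic.
For instance, the groups $H_3^Q$ of $R_8$, $(\Z/8,5)$, $(\Z/9,2)$ and $(\Z/9,4)$ are, respectively,
\[
 \Z^2\oplus C_2^2\oplus C_8^2,\qquad \Z^{36}\oplus C_2^{24},\qquad C_3,\qquad\Z^{12}\oplus C_3^{12}.
\]
It also gives $H_4^Q(R_8;\Z)\cong\Z^2\oplus C_2^4\oplus C_4^4\oplus C_8^2$, as computed in \cite[Section~3]{NP2}.
The groups $H_3^Q(R_8;\Z)$ and $H_3^Q(R_{16};\Z)$ are printed there without our summand $C_2^2$.
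For $R_8$, this summand is present in the table of \cite{LN}.
\end{remark}

\end{document}
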